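\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}}
\newcommand{\msW}{\mathscr{W}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\SMod}{\mathrm{SMod}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\CTP}{CTP}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of Cassels--Tate duality]{A short proof of Cassels--Tate duality for finite Galois modules}
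\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each short exact sequence of finite Galois modules with local conditions over a global field, Morgan and Smith attached a pairing of Selmer groups. They found its kernels, and showed that it is natural and is unchanged when the sequence is dualized. We give a simpler proof of their theorem. We define the pairing as one cup product of two classes of degree one, and obtain the duality identity by expanding a bilinear form. This identity and naturality then reduce the calculation of the kernels to the module $\mu_\ell$, where class field theory suffices. Poitou--Tate duality is not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Descent on an abelian variety $A$ over a global field leads to the question of which elements of the $n$-Selmer group come from the $mn$-Selmer group. Cassels \cite{Cass62} answered this for elliptic curves, and Tate \cite{Tate63} in general: for $m$ and $n$ prime to the characteristic, these elements form the left kernel of a pairing
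\[\Sel^n A\times \Sel^m A^\vee\to\QQ/\Z.\]
Flach \cite{Flach90} carried the construction over to divisible Galois modules. Morgan and Smith \cite{MS21} then showed that the sequence $0\to A[m]\to A[mn]\to A[n]\to 0$ can be replaced by any exact sequence of finite Galois modules with local conditions. The purpose of this paper is to simplify the proof of their main theorem. We first recall its setting.

\subsection{Selmer groups and exact sequences}

Fix a global field $F$, a separable closure $F^s$, and a decomposition group $G_v$ in $G_F=\Gal(F^s/F)$ for every place $v$. By a \emph{finite module} we mean a finite discrete $G_F$-module whose order is not divisible by the characteristic of $F$. For such a module $M$, put $M^\vee=\Hom(M,(F^s)^\times)$, and write $P(M)$ for the restricted product of the finite groups $H^1(G_v,M)$ relative to their unramified subgroups. There is a localization map $\loc\colon H^1(G_F,M)\to P(M)$ and a pairing
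\begin{equation}\label{eq:local}
P(M)\times P(M^\vee)\to\QQ/\Z,\qquad [x,y]=\sum_v\inv_v(x_v\cup y_v).
\end{equation}

\begin{defn}[\cite{MS21}]
An object of $\SMod_F$ is a finite module $M$ together with a compact open subgroup $\msW$ of $P(M)$, called its \emph{local conditions}. Morphisms are equivariant homomorphisms that carry local conditions into local conditions. The Selmer group and the dual of an object are
\[\Sel M=\loc^{-1}(\msW)\quad\text{and}\quad (M,\msW)^\vee=(M^\vee,\msW^\perp).\]
A sequence
\begin{equation}\label{eq:E}
E=\left[0\to(M_1,\msW_1)\xrightarrow{\ \iota\ }(M,\msW)\xrightarrow{\ \pi\ }(M_2,\msW_2)\to0\right]
\end{equation}
is \emph{exact} when it is exact on modules, $\msW_1=\iota^{-1}(\msW)$, and $\msW_2=\pi(\msW)$. Its dual is the exact sequence
\[E^\vee=\left[0\to M_2^\vee\xrightarrow{\ \pi^\vee\ }M^\vee\xrightarrow{\ \iota^\vee\ }M_1^\vee\to0\right].\]
A morphism $E\to E'$ is a triple $(f_1,f,f_2)$ of morphisms between corresponding terms that commutes with the maps of the two sequences.
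\end{defn}

\subsection{The theorem and its proof}

The result we reprove is \cite[Theorem 1.3]{MS21}.

\begin{thm}[Morgan--Smith]\label{thm:main}
Every exact sequence \eqref{eq:E} in $\SMod_F$ has an associated bilinear pairing
\[\CTP_E\colon\Sel M_2\times\Sel M_1^\vee\to\QQ/\Z\]
whose left and right kernels are $\pi(\Sel M)$ and $\iota^\vee(\Sel M^\vee)$. These pairings have the following properties.
\begin{itemize}
\item[(i)] \textup{(Duality identity)} With $\beta\colon M_2\to M_2^{\vee\vee}$ the evaluation isomorphism,
\[\CTP_E(\phi,\psi)=\CTP_{E^\vee}(\psi,\beta\phi)\qquad(\phi\in\Sel M_2,\ \psi\in\Sel M_1^\vee).\]
\item[(ii)] \textup{(Naturality)} For any morphism $(f_1,f,f_2)\colon E\to E'$,
\[\CTP_E(\phi,f_1^\vee\psi)=\CTP_{E'}(f_2\phi,\psi)\qquad(\phi\in\Sel M_2,\ \psi\in\Sel (M_1')^\vee).\]
\end{itemize}
\end{thm}

In \cite{MS21}, the pairing is defined by a cochain formula involving five choices. The left kernel is found as in \cite[I.6]{Milne06}, from two parts of the Poitou--Tate theorem for the module $M_1$: exactness in the middle of the nine-term sequence, and perfectness of Tate's explicit pairing between the everywhere locally trivial classes of degrees one and two. The duality identity is proved with a second cochain formula and two explicit homotopies.

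Our proof rests on two observations.
\begin{enumerate}
\item A class $\phi$ and all its local lifts can be stored in a single class in $H^1(G_F,B_E)$, where $B_E$ consists of the $M$-valued functions on the places of $F^s$ that are constant modulo $M_1$. The pairing becomes an ordinary cup product, and the two sides of (i) are the two cross terms in the expansion of $\langle m-a,\,m'-a'\rangle$.
\item Once (i) and (ii) are known, the statement about kernels can be proved by induction along a filtration of $M_1$. So the only global duality we need is the classical one for $\mu_\ell$.
\end{enumerate}
The first removes the cochain calculations, and the second removes the Poitou--Tate theorem. They are carried out in Sections \ref{sec:pairing} and \ref{sec:kernels}, which prove Theorem \ref{thm:main}. In Section \ref{sec:compare} we check that our pairing is the same as that of \cite{MS21}. No result of \cite{MS21} is assumed.

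Several ingredients have a history. Tate derived his nine-term sequence from the sequence defining the id\`ele class group (see \cite[I.4]{Milne06} and \cite{Milne25}), and our modules $\bJ(N)$ and $\bC(N)$ imitate id\`eles and id\`ele classes. Quotients like $\bC(N)$ also underlie relative group cohomology \cite{BE78}. The closest earlier construction is that of Harari and Szamuely \cite[Section 6]{HS05}, who define the pairing for $1$-motives from adelic exact sequences by a method taken from Poonen and Stoll \cite{PS99}. Other descriptions use Selmer complexes \cite[Chapter 10]{Neko06} or compactly supported cohomology \cite{PP26}; these are set in the framework of Poitou--Tate or Artin--Verdier duality. Working at prime level so as to apply class field theory directly goes back to Cassels \cite{Cass62}. Passing to a Sylow subgroup is a standard step in proofs of duality theorems, and is applied to this pairing in \cite[Section 4]{MS22}. The base case of our induction, Lemma \ref{lem:basic}, follows the second half of the left kernel argument in \cite[Section 3.1]{MS21}. We have not found observations (1) and (2) in the literature.

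\section{Notation}\label{sec:notation}

We write $\Gm$ for the discrete module $(F^s)^\times$, with additive notation, and $\langle\ ,\ \rangle$ for the evaluation pairing $M\times M^\vee\to\Gm$. The map $\inv_v$ on $H^2(G_v,\Gm)$ is the map to $\Br F_v$ followed by the local invariant. In a sequence \eqref{eq:E}, we treat $\iota$ and $\pi^\vee$ as inclusions of modules.

\begin{notat}[Cohomology]\label{notat:coh}
For a topological $G_F$-module $X$, we write $H^k(X)$ for the continuous cochain cohomology $H^k(G_F,X)$. A short exact sequence of such modules has a long exact cohomology sequence provided that the submodule has the subspace topology and the surjection has a continuous set-theoretic section \cite[II.7]{NSW08}.

A continuous equivariant bilinear map $\theta\colon X\times Y\to Z$ gives a cup product $H^1(X)\times H^1(Y)\to H^2(Z)$, defined on cocycles by $(x\cup y)(\sigma,\tau)=\theta(x(\sigma),\sigma y(\tau))$. It is functorial and is additive in $\theta$. It is also anticommutative: if $y\cup x$ is formed with the transpose of $\theta$, then $x\cup y+y\cup x$ is the coboundary of $\sigma\mapsto-\theta(x(\sigma),y(\sigma))$.
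\end{notat}

Two standard facts are already built into the setting of Theorem \ref{thm:main}. The first is local duality, by which \eqref{eq:local} is a finite sum and makes $P(M)$ and $P(M^\vee)$ Pontryagin dual \cite[VII.2]{NSW08}. The second is the finiteness of Selmer groups \cite[(8.3.20)]{NSW08}. Beyond these, the proof uses two statements of class field theory for a global field $K$; see \cite[VIII.1--2]{NSW08}.
\begin{itemize}
\item[(CF1)] Localization embeds $\Br K$ in $\bigoplus_w\Br K_w$, and the local invariants of any element of $\Br K$ have sum zero.
\item[(CF2)] For a prime $\ell\ne\operatorname{char}K$, the Artin map $\mathbb{A}_K^\times/K^\times(\mathbb{A}_K^\times)^\ell\to G_K^{\mathrm{ab}}/\ell$ is injective. Equivalently, an element of $\prod'_wH^1(G_w,\mu_\ell)=\mathbb{A}_K^\times/(\mathbb{A}_K^\times)^\ell$ that is orthogonal to $H^1(G_K,\Z/\ell)$ comes from $H^1(G_K,\mu_\ell)$.
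\end{itemize}

We also record how local conditions pass to submodules and quotients.

\begin{lem}\label{lem:ur}
Take an exact sequence $0\to M_1\xrightarrow{\iota}M\xrightarrow{\pi}M_2\to0$ of finite modules.
\begin{enumerate}
\item If $x\in\prod_vH^1(G_v,M_1)$ and $\iota x\in P(M)$, then $x\in P(M_1)$. In particular, $P(M_1)\to P(M)\to P(M_2)$ is exact.
\item If $\msW\subseteq P(M)$ is compact open, so are $\iota^{-1}(\msW)$ and $\pi(\msW)$. The dual of the resulting exact sequence in $\SMod_F$ is exact.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $v$ is finite and its inertia group $I_v$ acts trivially on $M$. For each module $N$ in the sequence, we have $H^1(I_v,N)=\Hom(I_v,N)$ and $H^1_{\mathrm{ur}}(G_v,N)=N/(\mathrm{Frob}_v-1)N$. So both $\iota^{-1}$ and $\pi$ take $H^1_{\mathrm{ur}}(G_v,M)$ to exactly the unramified subgroup. This gives (1). It also gives the first claim of (2), as the compact open subgroups are those of the form $\msW_S\times\prod_{v\notin S}H^1_{\mathrm{ur}}$ with $S$ finite. Finally, adjointness gives $\pi(\msW)^\perp=(\pi^\vee)^{-1}(\msW^\perp)$ and $\iota^\vee(\msW^\perp)^\perp=\iota^{-1}(\msW)$, and taking complements in the second equality finishes the proof.
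\end{proof}

\section{The pairing and its symmetry}\label{sec:pairing}

In this section we construct $\CTP_E$ and prove parts (i) and (ii) of Theorem \ref{thm:main}. The first step is to express local cohomology as cohomology of $G_F$.

\begin{defn}\label{defn:J}
Take $T=\bigsqcup_vG_F/G_v$ to be the space of places of $F^s$, and take $t_v\in T$ to be the coset $G_v$. For a discrete $G_F$-module $N$, let $\bJ(N)$ be the group of locally constant functions $T\to N$, with action $(\sigma a)(t)=\sigma(a(\sigma^{-1}t))$. It is the product over $v$ of the discrete modules coinduced from the $G_v$-module $N$, and we give it the product topology. We identify $N$ with the constant functions and put
\[\bC(N)=\bJ(N)/N.\]
Evaluation at any point of $T$ splits $\bJ(N)$ as $N\times\bC(N)$ as a topological group. We write $q$ for the projection $\bJ(N)\to\bC(N)$.
\end{defn}

Continuous cohomology commutes with products, so Shapiro's lemma \cite[(1.6.4)]{NSW08} gives
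\begin{equation}\label{eq:shapiro}
H^k(\bJ(N))=\prod_vH^k(G_v,N).
\end{equation}
The $v$-component of a cocycle is obtained by restricting it to $G_v$ and evaluating at $t_v$. Hence \eqref{eq:shapiro} respects cup products, where functions are paired pointwise, and the inclusion $N\subseteq\bJ(N)$ induces localization.

\begin{defn}\label{defn:trace}
Take $D\subseteq H^2(\bJ(\Gm))$ to be the group of families $\gamma=(\gamma_v)_v$ with $\inv_v\gamma_v=0$ for almost all $v$. The kernel of $q$ on $H^2(\bJ(\Gm))$ is the image of $H^2(\Gm)=\Br F$, so $\sum_v\inv_v$ descends to $q(D)$ by (CF1). Since $\QQ/\Z$ is divisible, we can extend this map to a homomorphism
\[\tr\colon H^2(\bC(\Gm))\to\QQ/\Z.\]
We fix one extension for the whole paper. Section \ref{sec:compare} shows that the pairing is the same for all of them.
\end{defn}

For a finite module $N$, evaluation gives a pairing $\bC(N)\times N^\vee\to\bC(\Gm)$. The definition of $\tr$ shows that
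\begin{equation}\label{eq:trace}
\tr q(x\cup y)=[x,y]\quad\text{and}\quad\tr(qx\cup\psi)=[x,\loc\psi]
\end{equation}
for $x\in P(N)$, $y\in P(N^\vee)$, and $\psi\in H^1(N^\vee)$.

\begin{defn}\label{defn:CTP}
Given an exact sequence $E$ as in \eqref{eq:E}, put
\[B_E=M+\bJ(M_1)=\{b\in\bJ(M):\pi\circ b\text{ is constant}\},\]
with the subspace topology, and write $i\colon B_E\to\bJ(M)$ for the inclusion. Each element of $B_E$ has the form $m-a$ with $m\in M$ and $a\in\bJ(M_1)$, and the pair $(m,a)$ is unique up to adding the same element of $M_1$ to both entries. So we have equivariant homomorphisms
\[p\colon B_E\to M_2,\quad m-a\mapsto\pi m,\qquad\qquad c\colon B_E\to\bC(M_1),\quad m-a\mapsto qa.\]
They are continuous, since we may take $m$ to be the value at a fixed point of $T$.

An \emph{adelic lift} of $\phi\in\Sel M_2$ is a class $\Phi\in H^1(B_E)$ with $p\Phi=\phi$ and $i\Phi\in\msW$. Given such a class and $\psi\in\Sel M_1^\vee$, we set
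\[\CTP_E(\phi,\psi)=\tr(c\Phi\cup\psi).\]
\end{defn}

\begin{prop}\label{prop:welldef}
This defines a bilinear pairing, and Theorem \ref{thm:main} \textup{(ii)} holds for it. Its left kernel contains $\pi(\Sel M)$.
\end{prop}
\begin{proof}
Consider the exact sequences
\begin{gather*}
0\to B_E\xrightarrow{\ (i,p)\ }\bJ(M)\oplus M_2\xrightarrow{\ (b,m)\mapsto\pi b-m\ }\bJ(M_2)\to0,\\
0\to\bJ(M_1)\to B_E\xrightarrow{\ p\ }M_2\to0.
\end{gather*}
A set-theoretic section of $\pi$ gives continuous sections of both surjections, so both sequences have long exact sequences.

For $\phi\in\Sel M_2$, there is $w\in\msW$ with $\pi w=\loc\phi$. By the first sequence, $(w,\phi)$ comes from $H^1(B_E)$, so $\phi$ has an adelic lift. By the second, two adelic lifts differ by the image of some $x\in H^1(\bJ(M_1))$. Then $\iota x\in\msW$, so $x\in\msW_1$ by Lemma \ref{lem:ur}. The two values of the pairing differ by $-\tr(qx\cup\psi)=-[x,\loc\psi]$, which is zero as $\loc\psi\in\msW_1^\perp$. So the pairing is well defined. It is bilinear because adelic lifts can be added.

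A morphism $E\to E'$ induces a map $B_E\to B_{E'}$ compatible with $i$, $p$, and $c$. It takes an adelic lift $\Phi$ of $\phi$ to one of $f_2\phi$, so naturality follows from $f_1(c\Phi)\cup\psi=c\Phi\cup f_1^\vee\psi$.

Finally, the inclusion $M\subseteq B_E$ takes any $\phi'\in\Sel M$ to an adelic lift of $\pi\phi'$, and $c$ vanishes on $M$.
\end{proof}

\subsection{The duality identity}

\begin{prop}\label{prop:duality}
Theorem \ref{thm:main} \textup{(i)} holds. In particular, the right kernel of $\CTP_E$ is the left kernel of $\CTP_{E^\vee}$.
\end{prop}
\begin{proof}
Take $b=m-a$ in $B_E$ and $b'=m'-a'$ in $B_{E^\vee}=M^\vee+\bJ(M_2^\vee)$. In $\bJ(\Gm)$, we have
\[\langle b,b'\rangle=\langle m,m'\rangle-\langle a,m'\rangle-\langle m,a'\rangle+\langle a,a'\rangle.\]
The first term is constant, and the last is zero because $M_2^\vee$ annihilates $M_1$. We are left with an identity of pairings $B_E\times B_{E^\vee}\to\bC(\Gm)$:
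\[q\langle ib,ib'\rangle=-\langle cb,pb'\rangle-\langle pb,cb'\rangle.\]
So adelic lifts $\Phi\in H^1(B_E)$ of $\phi$ and $\Psi\in H^1(B_{E^\vee})$ of $\psi$ satisfy
\[q(i\Phi\cup i\Psi)=-c\Phi\cup\psi-\phi\cup c\Psi=-c\Phi\cup\psi+c\Psi\cup\beta\phi.\]
Applying $\tr$ gives
\[[i\Phi,i\Psi]=-\CTP_E(\phi,\psi)+\CTP_{E^\vee}(\psi,\beta\phi).\]
The left side is zero, since $i\Phi\in\msW$ and $i\Psi\in\msW^\perp$.
\end{proof}

\section{The kernels of the pairing}\label{sec:kernels}

Call a finite module $N$ \emph{good} if $\CTP_E$ has left kernel $\pi(\Sel M)$ for every exact sequence \eqref{eq:E} with $M_1\cong N$ as a module, whatever the local conditions. By Propositions \ref{prop:welldef} and \ref{prop:duality}, the next result is all that remains of Theorem \ref{thm:main}.

\begin{prop}\label{prop:good}
Every finite module is good.
\end{prop}

We prove it with three lemmas. In each, we need only show that an element $\phi$ of the left kernel lifts to $\Sel M$.

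\subsection{Modules induced from roots of unity}

Call $N$ \emph{basic} if $N\cong\Ind_{G_K}^{G_F}\mu_\ell$, where $\ell\neq\operatorname{char}F$ is prime and $K/F$ is a finite separable extension containing $\mu_\ell$. The dual $N^\vee\cong\Ind_{G_K}^{G_F}\Z/\ell$ is then basic too.

\begin{lem}\label{lem:basic}
Basic modules are good.
\end{lem}
\begin{proof}
Suppose $M_1$ is basic. Shapiro's lemma identifies the global and local cohomology of $M_1$ and $M_1^\vee$ over $F$ with that of $\mu_\ell$ and $\Z/\ell$ over $K$. It respects \eqref{eq:local}, because corestriction preserves local invariants. So (CF1) shows that $H^2(M_1)$ injects into $\prod_vH^2(G_v,M_1)$, and (CF2) shows that any element of $P(M_1)$ orthogonal to $\loc H^1(M_1^\vee)$ lies in $\loc H^1(M_1)$.

Choose $w\in\msW$ with $\pi w=\loc\phi$. The obstruction in $H^2(M_1)$ to lifting $\phi$ vanishes locally, so $\phi=\pi\phi'$ for some $\phi'\in H^1(M)$. By Lemma \ref{lem:ur}, we have $\loc\phi'-\iota x=w$ for some $x\in P(M_1)$. The class $\phi'-x$ in $H^1(B_E)$ is then an adelic lift of $\phi$, so \eqref{eq:trace} gives
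\[[x,\loc\psi]=\CTP_E(\phi,\psi)=0\quad\text{for all }\psi\in\Sel M_1^\vee.\]
Thus $x$ defines a character of $H^1(M_1^\vee)/\Sel M_1^\vee$. This is a subgroup of the discrete group $P(M_1^\vee)/\msW_1^\perp$, whose dual is $\msW_1$, so the same character is defined by some $w_1\in\msW_1$. Now $x-w_1$ is orthogonal to $\loc H^1(M_1^\vee)$, and so equals $\loc y$ for some $y\in H^1(M_1)$. The class $\phi'-\iota y$ lifts $\phi$, and its localization $w+\iota w_1$ lies in $\msW$.
\end{proof}

\subsection{Summands and extensions}

From here on, we use only the properties of the pairing stated in Propositions \ref{prop:welldef} and \ref{prop:duality}.

\begin{lem}\label{lem:summand}
If $M_1\oplus N$ is good, so is $M_1$.
\end{lem}
\begin{proof}
Give $N$ any local conditions, and include $E$ in the exact sequence
\[E'=[0\to M_1\oplus N\to M\oplus N\to M_2\to0].\]
By naturality, $\phi$ is in the left kernel of $\CTP_{E'}$. So it lifts to $\Sel M\oplus\Sel N$, and hence to $\Sel M$.
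\end{proof}

\begin{lem}\label{lem:extension}
Take $M_0$ to be a submodule of $M_1$. If $M_0$, $M_1/M_0$, and $(M_1/M_0)^\vee$ are good, so is $M_1$.
\end{lem}
\begin{proof}
Give $M_0$ the preimage of $\msW$ as local conditions, and give $M_1/M_0$ and $M/M_0$ the images of $\msW_1$ and $\msW$. We get a commutative diagram in $\SMod_F$:
\[\begin{tikzcd}[row sep=small]
E_a\colon\ 0\ar[r]&M_0\ar[r]\ar[d,equal]&M_1\ar[r]\ar[d]&M_1/M_0\ar[r]\ar[d]&0\\
E_b\colon\ 0\ar[r]&M_0\ar[r]\ar[d]&M\ar[r]\ar[d,equal]&M/M_0\ar[r]\ar[d]&0\\
E\colon\ 0\ar[r]&M_1\ar[r]\ar[d]&M\ar[r]\ar[d]&M_2\ar[r]\ar[d,equal]&0\\
E_c\colon\ 0\ar[r]&M_1/M_0\ar[r]&M/M_0\ar[r]&M_2\ar[r]&0.
\end{tikzcd}\]
The rows are exact. This is immediate apart from the condition at the first term of $E_c$. For that, suppose $w\in\msW$ and $x\in P(M_1/M_0)$ have the same image in $P(M/M_0)$. Lemma \ref{lem:ur}, applied to $0\to M_1\to M\oplus M_1/M_0\to M/M_0\to0$, shows that $(w,x)$ comes from an element of $P(M_1)$. That element lies in $\iota^{-1}(\msW)=\msW_1$, as required.

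Naturality for $E\to E_c$ puts $\phi$ in the left kernel of $\CTP_{E_c}$. Since $M_1/M_0$ is good, $\phi$ lifts to some $\phi'\in\Sel(M/M_0)$.

Naturality for $E_b\to E$ shows that the character $\CTP_{E_b}(\phi',-)$ of $\Sel M_0^\vee$ kills the image of $\Sel M_1^\vee$. Since $(M_1/M_0)^\vee$ is good, this image is the left kernel of $\CTP_{E_a^\vee}$, which is the right kernel of $\CTP_{E_a}$. As Selmer groups are finite, there is then $\chi\in\Sel(M_1/M_0)$ with
\[\CTP_{E_b}(\phi',-)=\CTP_{E_a}(\chi,-).\]

Subtract the image of $\chi$ from $\phi'$. The result still lifts $\phi$, and it lies in the left kernel of $\CTP_{E_b}$ by naturality for $E_a\to E_b$. Since $M_0$ is good, it lifts to $\Sel M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
By Lemmas \ref{lem:basic} and \ref{lem:extension} and induction, a finite module is good if it has a filtration with basic quotients. By Lemma \ref{lem:summand}, it is enough to show that every finite module $N$ is a direct summand of such a module. This property is preserved by direct sums, so we may assume that $N$ is a nonzero $\ell$-group.

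Choose a finite Galois extension $L/F$ such that $G_L$ acts trivially on $N$ and $\mu_\ell$, and take $K$ to be the fixed field of a Sylow $\ell$-subgroup of $\Gal(L/F)$. Then $G_K$ acts on $\mu_\ell$ and $N$ through an $\ell$-group. So $K$ contains $\mu_\ell$, and each composition factor of $N$ over $G_K$ is $\Z/\ell\cong\mu_\ell$. Since induction is exact, $\Ind_{G_K}^{G_F}N$ has a filtration with basic quotients. The composite of the natural maps
\[N\to\Ind_{G_K}^{G_F}N\to N\]
is multiplication by $[K:F]$, which is prime to $\ell$, so $N$ is a direct summand.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Recovering the cochain formula}\label{sec:compare}

We finish by showing that Definition \ref{defn:CTP} agrees, sign included, with \cite[Definition 3.2]{MS21}. A subscript $v$ on a cochain of $G_F$ will denote its $v$-component, as described after \eqref{eq:shapiro}.

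Given $\phi\in\Sel M_2$ and $\psi\in\Sel M_1^\vee$, the formula of Morgan and Smith uses the following data:
\begin{itemize}
\item cocycles $\overline\phi$ and $\overline\psi$ in these classes, and an $M$-valued cochain $f$ with $\pi f=\overline\phi$;
\item $M$-valued cocycles $\overline\phi_{v,M}$ on the groups $G_v$ that lift the $\overline\phi_v$ and whose classes form an element of $\msW$;
\item a $\Gm$-valued $2$-cochain $\epsilon$ with $d\epsilon=df\cup\overline\psi$.
\end{itemize}
The cochain $\epsilon$ exists because $H^3(\Gm)[n]=0$ for $n$ not divisible by the characteristic \cite[(8.3.11)]{NSW08}. We did not need this fact in the earlier sections.

\begin{prop}\label{prop:compare}
For any such data, put $\gamma_v=(f_v-\overline\phi_{v,M})\cup\overline\psi_v-\epsilon_v$. Then $\inv_v\gamma_v=0$ for almost all $v$, and
\[\CTP_E(\phi,\psi)=\sum_v\inv_v\gamma_v.\]
Consequently, the right side is independent of the data, and the left side is independent of the extension chosen in Definition \ref{defn:trace}.
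\end{prop}
\begin{proof}
For almost all $v$, each cochain in the formula for $\gamma_v$ factors through $G_v/I_v$, and the finitely many values of $\epsilon$ are units in an unramified extension of $F_v$. The units of the maximal unramified extension have trivial $H^2$ over $G_v/I_v$ \cite[(7.1.2)]{NSW08}, so $\inv_v\gamma_v=0$ for almost all $v$.

By \eqref{eq:shapiro}, there is a $\bJ(M)$-valued cocycle $z$ with each $z_v$ cohomologous to $\overline\phi_{v,M}$. After changing $z$ by a coboundary, we have $z_v=\overline\phi_{v,M}$ for all $v$. All components of $\pi z-\overline\phi$ now vanish, so $\pi z-\overline\phi=da_2$ for some $a_2\in\bJ(M_2)$ with $a_2(t_v)\in M_2^{G_v}$. By \eqref{eq:shapiro} in degree zero, we may assume that $a_2(t_v)=0$ for all $v$. Lift $a_2$ to $a\in\bJ(M)$ with $a(t_v)=0$ for all $v$, and replace $z$ by $z-da$. This leaves the $z_v$ unchanged and gives $\pi z=\overline\phi$, so $z$ represents an adelic lift of $\phi$.

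The cochain $f-z$ has values in $\bJ(M_1)$, and satisfies $q(f-z)=cz$ and $d(f-z)=df$. So
\[\gamma=(f-z)\cup\overline\psi-\epsilon\]
is a $\bJ(\Gm)$-valued cocycle with $q\gamma=cz\cup\overline\psi$. Its components are the $\gamma_v$, and applying $\tr$ gives the formula.
\end{proof}

\end{document}
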